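\documentclass[11pt,oneside,fleqn]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\RR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\DDD}{\mathcal D}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}}

\begin{document}

\par\noindent{\LARGE\bf Complete contact group classification of a class\\ of nonlinear wave and elliptic equations\par}

\vspace{5mm}\par\noindent\hspace*{8mm}\parbox{145mm}{\small
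Bihlo, Dos Santos Cardoso-Bihlo and Popovych classified the Lie point symmetries of the equations $u_{tt}=f(x,u_x)u_{xx}+g(x,u_x)$.
We classify their contact symmetries up to arbitrary contact transformations, in both the hyperbolic and the elliptic case, and describe the admissible contact transformations of the class.
The contact symmetry algebra is infinite-dimensional exactly when the equation is linearizable.
Otherwise its dimension is $3$, $4$, $5$, $6$ or $8$, and each of these values occurs.
Dimension eight is attained by exactly two hyperbolic and two elliptic equations, with the algebras $\mathfrak{sl}(3,\RR)$ and $\mathfrak{su}(2,1)$.
The proofs rest on representing an equation by a coframe on a surface.
Two non-linearizable equations of the same type turn out to be contact equivalent if and only if their coframes agree up to a diffeomorphism and a constant matrix.
}\par\vspace{3mm}
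\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The class of equations
\begin{equation}\label{class}
u_{tt}=f(x,u_x)u_{xx}+g(x,u_x),\qquad f\ne0,
\end{equation}
has served as a test for methods of group classification since the work of Ibragimov, Torrisi and Valenti~\cite{ITV}.
Its point symmetries were classified by Bihlo, Dos Santos Cardoso-Bihlo and Popovych~\cite{BCP}.
For nonlinear equations, their Theorem~5 lists 22 families of extensions of the kernel algebra
\[
\fh=\langle\p_t,\p_u,t\p_u\rangle,
\]
and the largest algebra in the list has dimension seven.
The algebraic method used there was later developed for the equations $u_{tt}=f(x,u)u_{xx}+g(x,u)$~\cite{VBP}.
Admissible contact transformations have been described for generalized Klein--Gordon equations~\cite{BLP,Pop}, and contact symmetries of a class that intersects~\eqref{class} were considered in~\cite{Mom}.

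The closest work on contact transformations of the class~\eqref{class} itself passes to first-order systems.
Ibragimov and Khabirov~\cite{IK} reduced~\eqref{class} to the form $v_t=a(x,v)w_x$, $w_t=b(x,v)v_x$; see also the account in~\cite{BCP}.
Khabirov~\cite{Kha} carried out a group classification of nonlinear hyperbolic systems of this form.
Morozov~\cite{Mor} solved their equivalence problem by Cartan's method and showed that those with infinite-dimensional symmetry pseudogroups are linearizable.
However, the reduction eliminates~$u$ and the contact form along with it.
A symmetry of the system need not lift to the equation, and a contact symmetry of the equation descends to the system only if it preserves the direction of~$\p_u$.

In this paper we solve the group classification problem for the equations~\eqref{class} themselves, with both the symmetries and the equivalence taken in the contact sense.
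No assumption is made on the sign of~$f$, on nonlinearity or on the form of the transformations.
The answer is Theorem~\ref{thm:main}, and it differs substantially from the point classification.
For example, the equations
\[
u_{tt}=u_x^{-2}u_{xx}-2x,\qquad u_{tt}=u_x^{-3}u_{xx}+3u_x^{-1}-2x,\qquad u_{tt}=x^4u_x^{-4}u_{xx}
\]
admit the Poincar\'e algebra $\mathfrak{so}(2,1)\ltimes\RR^3$, the Schr\"odinger algebra $\mathfrak{sl}(2,\RR)\ltimes\fh$ and $\mathfrak{sl}(3,\RR)$, respectively, and a further equation admits $\mathfrak{su}(2,1)$.
The first of these is a potential form of the constant astigmatism equation~\cite{BM}.
The third describes a gas with adiabatic exponent three.
The $\mathfrak{sl}(3)$-symmetry in such gas flows and their relation to affine spheres are known~\cite{Gaf,SR}, and we claim no novelty for this example.

We use the standard description of a Monge--Amp\`ere equation by an operator on the contact distribution~\cite{KLR}.
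The objects $N$ and $T$ below are versions of known invariants of such equations~\cite{BGG,MVY}, and general linearization criteria can be found in~\cite{Kus}.
The terms ``regular'' and ``singular'' are adapted from~\cite{VBP}.
None of the classifications in \cite{BCP,IK,Kha,Mor} is used in the proofs.

All objects are real, smooth and local, and symmetry algebras are algebras of germs.
An assertion holds at \emph{generic} points if it holds over an open dense subset of the domain of $(f,g)$.
In proving such an assertion we may pass to a smaller open set.
We do so without comment, in particular to make a function vanish either identically or nowhere.

The paper is arranged as follows.
Section~\ref{sec:prelim} introduces the coframe of an equation, and Section~\ref{sec:det} analyzes the determining equations.
Linearizable equations are treated in Section~\ref{sec:lin}.
For the other equations, the symmetries that do not normalize~$\fh$ are classified in Section~\ref{sec:sing}, and those that do in Section~\ref{sec:reg}.
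Finite transformations are the subject of Section~\ref{sec:adm}.
The classification list and its consequences are collected in Section~\ref{sec:result}.

\section{Preliminary study of contact transformations}\label{sec:prelim}

Put $p=u_x$, $q=u_t$, $z=(z^1,z^2)=(t,q)$, $\theta=\dd u-q\,\dd t-p\,\dd x$ and $\mathcal C=\ker\theta$.
The indices $a,b,c,d$ take the values $1,2$, and repeated indices are summed.
Let $\epsilon_{ab}$ be skew-symmetric with $\epsilon_{12}=1$.
Indices are raised by the rule $\xi^1=\xi_2$, $\xi^2=-\xi_1$, so that
\[
\xi^a\epsilon_{ab}=\xi_b,\qquad \xi^a\eta_a=-\xi_a\eta^a,\qquad \xi_a\eta_b-\xi_b\eta_a=\epsilon_{ab}\,\xi_c\eta^c .
\]

Let $\Sigma$ be a domain in the $(x,p)$-plane and let $\delta=\pm1$.
Consider a coframe $\omega^a=\omega^a_x\dd x+\omega^a_p\dd p$ on~$\Sigma$ with $\omega^1\wedge\omega^2=\delta\,\dd x\wedge\dd p$.
Then $\dd\theta=\dd z^1\wedge\dd z^2+\delta\,\omega^1\wedge\omega^2$.
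The form $\Omega=\epsilon_{ab}\,\dd z^a\wedge\omega^b$ vanishes on the prolonged graph of~$u$ if and only if
\begin{equation}\label{MA}
\LL_\omega\colon\quad \omega^1_xu_{tt}+\omega^1_p(u_{tt}u_{xx}-u_{tx}^2)=\omega^2_pu_{xx}+\omega^2_x .
\end{equation}
Each equation $\LL_\omega$ admits~$\fh$. Equation~\eqref{class} corresponds to
\begin{equation}\label{coframe}
\omega^1=\ell\,\dd x,\qquad \omega^2=\ell\,(f\,\dd p+g\,\dd x),\qquad \ell=|f|^{-1/2},\qquad \delta=\mathop{\rm sgn}f .
\end{equation}
Conversely, for either value of~$\delta$, \emph{every} coframe on a surface has the form~\eqref{coframe} in suitable coordinates.
Indeed, one chooses $x$ with $\omega^1=\ell\,\dd x$, $\ell>0$, and then $p$ with $\omega^1\wedge\omega^2=\delta\,\dd x\wedge\dd p$.

Let $Z_1=\p_t+q\p_u$, $Z_2=\p_q$, $E_1$, $E_2$ be the frame of~$\mathcal C$ dual to $\dd z^1,\dd z^2,\omega^1,\omega^2$.
Define an operator $J$ on~$\mathcal C$ by
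\[
JZ_a=E_a,\qquad JE_a=\delta Z_a .
\]
Then $J^2=\delta$, $\Omega\wedge\dd\theta=0$ and $\dd\theta(J\cdot,\cdot)=\delta\Omega$ on~$\mathcal C$.
The equation determines $\Omega|_{\mathcal C}$ up to a factor.
Hence a contact transformation maps $\LL_\omega$ to $\LL_{\tilde\omega}$ if and only if $\tilde\delta=\delta$ and it maps $J$ to $\pm\tilde J$; see~\cite{KLR}.

Suppose that $\tilde\delta=\delta$ and that a diffeomorphism $\phi\colon\Sigma\to\tilde\Sigma$ satisfies
\begin{equation}\label{equiv}
\phi^*\tilde\omega=G\omega,\qquad G\in\mathrm{GL}(2,\RR)\ \text{constant}.
\end{equation}
In this situation we call the coframes \emph{equivalent}.
Set $(\tilde x,\tilde p)=\phi(x,p)$ and $\tilde z=\pm Gz+z_0$.
The form $\tilde q\,\dd\tilde t+\tilde p\,\dd\tilde x-(\det G)(q\,\dd t+p\,\dd x)$ is closed, say equal to $\dd U$.
With $\tilde u=(\det G)u+U$ we obtain $\tilde\theta=(\det G)\theta$ and $\tilde\Omega=\pm(\det G)\Omega$.
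The resulting contact transformations of $\LL_\omega$ into $\LL_{\tilde\omega}$ will be called \emph{regular}.
For coframes of the form~\eqref{coframe} and lower triangular~$G$, they are the point equivalence transformations of \cite[Theorem~1]{BCP}.

\begin{lemma}\label{lem:regular}
A contact transformation $\Phi$ of $\LL_\omega$ into $\LL_{\tilde\omega}$ is regular if and only if $\Phi_*\fh=\fh$.
\end{lemma}

\begin{proof}
The values of $\theta$ on the elements of~$\fh$ are the affine functions of~$z$, so regular transformations preserve~$\fh$.
Conversely, let $\Phi_*\fh=\fh$.
The center $\langle\p_u\rangle$ is preserved, so $\Phi$ multiplies $\theta$ by a constant, and therefore $\tilde z=Gz+z_0$.
The orbits of~$\fh$ are the fibers over~$\Sigma$, so $\Phi$ covers a diffeomorphism~$\phi$.
Since $\omega^a=\delta\,\dd z^a\circ J$ on~$\mathcal C$, we get $\phi^*\tilde\omega=\pm G\omega$.
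\end{proof}

Define a form $\alpha=A_a\omega^a$ and functions $M_{ab}$ and $k$ on~$\Sigma$ by
\[
\dd\omega^a=\omega^a\wedge\alpha,\qquad M_{ab}=E_aA_b+\tfrac12A_aA_b,\qquad k=M_{12}-M_{21}.
\]
The form $\alpha$ is unchanged when $\omega$ is replaced by $G\omega$, and $\dd\alpha=k\,\omega^1\wedge\omega^2$.
For the coframe~\eqref{coframe},
\[
E_1=\ell^{-1}(\p_x+p\p_u-gf^{-1}\p_p),\quad E_2=\delta\ell\p_p,\quad A_1=\delta(g\ell)_p-(\ell^{-1})_x,\quad A_2=-\delta\ell_p .
\]
Put $R=-\p_u$, $A=A^aE_a$ and $N=2\delta R-A$. The field $R$ commutes with $Z_a$ and $E_a$, and
\begin{gather}
[Z_1,Z_2]=R,\qquad [Z_a,E_b]=0,\qquad [E_1,E_2]=\delta R-A,\notag\\
[N,Z_a]=0,\qquad [N,E_a]=M_a{}^bE_b-\tfrac12A_aN. \label{NE}
\end{gather}

The eigendistributions of $J$ are spanned by $Z_a\pm\sqrt\delta E_a$; they are complex if $\delta=-1$.
For either sign the commutator of the two spanning fields is $\delta N$.
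Thus the two derived distributions intersect in $\langle N\rangle$, and this line field is a contact invariant.
Let $\pi$ be the projection onto~$\mathcal C$ along~$N$.
The formula $TU=\pi[N,JU]-J\pi[N,U]$ defines an operator on~$\mathcal C$, which is a contact invariant up to a nonvanishing factor. By~\eqref{NE},
\begin{equation}\label{T}
TZ_a=M_a{}^bE_b,\qquad TE_a=-\delta M_a{}^bZ_b .
\end{equation}

If $k\equiv0$, we write $\alpha=\frac23\,\dd\ln v$ with $v>0$.
The forms $v^{2/3}\omega^a$ are then closed, and there are coordinates $(y^1,y^2)=(r,s)$ on~$\Sigma$ in which
\begin{equation}\label{v}
\omega^a=v^{-2/3}\dd y^a,\qquad A_a=\tfrac23v^{-1/3}v_a,\qquad M_{ab}=\tfrac23v^{1/3}v_{ab}.
\end{equation}
Here and below, indices attached to a scalar function of~$y$ denote derivatives.
Equivalence of such coframes amounts to affine changes of~$y$ and multiplication of~$v$ by positive constants.
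A representative in the class~\eqref{class} is obtained by putting $r=x$, $s=P(x,p)$:
\begin{equation}\label{flux}
u_{tt}=\mathrm D_xP(x,u_x),\qquad\text{where}\quad P_p=\delta\,v(x,P)^{4/3}.
\end{equation}

\begin{definition}
A coframe, and the corresponding equation, is \emph{of linear type} if
\begin{equation}\label{lintype}
k\equiv0\qquad\text{and}\qquad A_1\,\dd A_2\equiv A_2\,\dd A_1 .
\end{equation}
\end{definition}

Near a generic point, \eqref{lintype} means that $v$ is a function of a single linear form in~$y$.

\section{Determining equations for contact symmetries}\label{sec:det}

Every contact vector field has the form
\[
X_W=WR+\zeta^aZ_a+\delta\xi^aE_a,\qquad \zeta_a=Z_aW,\quad \xi_a=E_aW,
\]
for a function $W(t,x,u,q,p)$, which is its characteristic up to sign.
We identify $X_W$ with~$W$ and denote by~$\fg$ the contact symmetry algebra of~$\LL_\omega$.
In this notation $\fh=\langle1,t,q\rangle$. We have
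\begin{equation}\label{action}
\begin{split}
&[Z_b,X_W]=(Z_b\zeta^a)Z_a+\delta(Z_b\xi^a)E_a,\\
&[E_b,X_W]=(E_b\zeta^a)Z_a+\delta(E_b\xi^a+A^a\xi_b)E_a .
\end{split}
\end{equation}
The field $X_W$ preserves $J$ if and only if $[E_b,X_W]=J[Z_b,X_W]$, that is,
\begin{equation}\label{det}
Z_1E_2W=Z_2E_1W,\qquad \delta Z_aZ_bW=E_aE_bW+A_bE_aW .
\end{equation}

The explicit symmetries given later are most easily checked in coordinates.
Let $\hat D_t=\p_t+q\p_u$ and $\hat D_x=\p_x+p\p_u$.
Splitting the linearization of~\eqref{class} with respect to $u_{tx}$ and $u_{xx}$ gives
\begin{equation}\label{detcoord}
\begin{split}
&W_{pp}=fW_{qq},\qquad \hat D_t(W_p)+gW_{pq}=f\hat D_x(W_q),\\
&2f\big(\hat D_t(W_q)+gW_{qq}-\hat D_x(W_p)\big)+f_xW_p=f_p\hat D_xW,\\
&\hat D_t^2W+\big(2\hat D_t(W_q)+W_u+gW_{qq}\big)g+g_xW_p=f\hat D_x^2W+g_p\hat D_xW .
\end{split}
\end{equation}

Let $\fa$ be the Lie algebra of vector fields $Y$ on~$\Sigma$ such that $L_Y\omega=B_Y\omega$ for a constant matrix~$B_Y$, and let
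\[
\fn=\{W\in\fg\mid Z_aE_bW=0\ \text{for all}\ a,b\}.
\]
We call the elements of~$\fn$ \emph{regular} symmetries and the other elements of~$\fg$ \emph{singular}.

\begin{lemma}\label{lem:n}
If $W\in\fn$, then $Z_aW$ are affine functions of~$z$, $E_aW$ are functions on~$\Sigma$, and $X_W$ projects to an element $Y\in\fa$ with $\tr B_Y=RW$.
This projection induces an isomorphism $\fn/\fh\cong\fa$.
\end{lemma}

\begin{proof}
The functions $E_bW$ are annihilated by $Z_1$, $Z_2$ and hence by~$R$.
The functions $Z_aW$ are annihilated by $E_1$, $E_2$ and hence by~$R$.
So the left-hand side of the second equation in~\eqref{det} depends only on~$z$, and the right-hand side is a function on~$\Sigma$.
Both are therefore constant.
Now \eqref{action} shows that $Y\in\fa$ and $\tr B_Y=Z_a\zeta^a=RW$.
Clearly $Y=0$ exactly for $W\in\fh$.
Finally, the flow of any $Y\in\fa$ lifts to a flow of regular transformations, whose generator belongs to~$\fn$.
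\end{proof}

The lift of $Y\in\fa$ is found by the quadrature
\begin{equation}\label{lift}
\dd W=\big((B_Yz)^a\p_{z^a}+Y\big)\mathbin{\lrcorner}\dd\theta-(\tr B_Y)\,\theta .
\end{equation}

\begin{lemma}\label{lem:NW}
Every $W\in\fg$ satisfies $Z_aNW=0$ and $E_aNW=-kE_aW$.
In particular, $\fg=\fn$ if $k\ne0$, and $NW$ is constant if $k\equiv0$.
\end{lemma}

\begin{proof}
By~\eqref{det}, $\delta Z_cZ_aZ_bW=E_aE_cZ_bW+A_bZ_cE_aW$, and the last term is symmetric in $a$ and~$c$.
The skew part in these indices is $\delta RZ_bW=-[E_1,E_2]Z_bW$, which says that $NZ_bW=0$.

Next, the first equation in~\eqref{det} gives $E_1Z_cZ_2W=E_2Z_cZ_1W$.
Substituting $\delta Z_cZ_aW=E_a\xi_c+A_c\xi_a+\delta\epsilon_{ca}RW$, we find
\[
0=([E_1,E_2]+\delta R)\xi_c+A_c[E_1,E_2]W+\xi^bE_bA_c=N\xi_c+\tfrac12A_cNW+\xi^bM_{bc}.
\]
On the other hand, \eqref{NE} gives $N\xi_c=E_cNW-\xi^bM_{cb}-\frac12A_cNW$.
Hence $E_cNW=\xi^b(M_{cb}-M_{bc})=-k\xi_c$.
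Applying $Z_a$ to this equality, we obtain $kZ_aE_cW=0$.
\end{proof}

\section{Linearizable equations}\label{sec:lin}

The symmetries of linear equations are classical~\cite{Lie,Ovs}.
We include the short argument that reduces the contact problem to them.

\begin{proposition}\label{pro:lin}
Near a generic point, an equation of linear type is contact equivalent to
\begin{equation}\label{lin}
u_{xx}-\delta u_{tt}=V(x)u,
\end{equation}
and every function $V$ occurs. The cases $V\equiv0$ and $V\ne0$ are inequivalent.

If $V\equiv0$, then $\fg$ is spanned by $u$ and the functions $F(x+t,p+q)+\tilde F(x-t,p-q)$ for $\delta=1$, and by $u$ and the functions $\mathop{\rm Re}F(x+it,p-iq)$ with holomorphic~$F$ for $\delta=-1$.

If $V\ne0$, then the contact transformations between equations~\eqref{lin} are the compositions of isometries between the metrics $V(\dd x^2-\delta\,\dd t^2)$ with the maps $u\mapsto\lambda u+u^0(t,x)$, where $\lambda\ne0$ is constant and $u^0$ is a solution.
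\end{proposition}

\begin{proof}
We may take $v=v(r)$. Then \eqref{flux} is the equation $u_{tt}=\delta(v^{4/3}u_x)_x$.
The substitution $\dd\tilde x=v^{-2/3}\dd x$, $\tilde u=v^{1/3}u$ maps it to~\eqref{lin} with $V=v^{-1/3}(v^{1/3})_{\tilde x\tilde x}=\frac13v^{1/3}v''$.
The first expression shows that $V$ is arbitrary, and the second that $V=0$ if and only if $T=0$.

For the equation $u_{tt}=\delta u_{xx}$, Lemma~\ref{lem:NW} shows that $W_u$ is constant.
For $W_u=0$ the system~\eqref{detcoord} reads $W_{pp}=\delta W_{qq}$, $W_{tp}=\delta W_{xq}$, $W_{tq}=W_{xp}$, $W_{tt}=\delta W_{xx}$, and it has the stated solutions.

Let $V\ne0$. By \eqref{T} and~\eqref{v}, $\ker T=\langle\p_q,\p_p\rangle$ and $\ker T+\langle N\rangle=\langle\p_q,\p_p,\p_u\rangle$.
Hence a contact equivalence is a fiber-preserving point transformation.
It is conformal on the $(t,x)$-plane because it preserves the symbol up to a factor.
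Equation~\eqref{lin} is $\Delta u=u$ for the Laplace--Beltrami operator of the above metric.
After pulling back the second metric, we may thus assume that $(\tilde t,\tilde x)=(t,x)$, with $\tilde V$ depending on $(t,x)$.
Substitution of $\tilde u=U(t,x,u)$ now gives $U_{uu}=U_{tu}=U_{xu}=0$ and $\tilde V=V$, and shows that $U-U_uu$ is a solution.
\end{proof}

For $V\ne0$ the algebra $\fg$ is therefore spanned by~$u$, the solutions and the Killing fields.
The Killing algebra is $\langle\p_t\rangle$ unless the curvature is constant, in which case it is three-dimensional.
The metrics of constant curvature are represented by $V=\pm1$, $V=\mu x^{-2}$ and, for $\delta=-1$, $V=\mu\cosh^{-2}x$, where $\mu\ne0$.

\emph{Throughout Sections~\ref{sec:sing}--\ref{sec:adm}, the equations are not of linear type on any open set.}

\section{Classification of singular extensions}\label{sec:sing}

By Lemma~\ref{lem:NW} we may assume that $k\equiv0$ and use the form~\eqref{v}. Put
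\[
I=\det(v_{ab}),\qquad D_a=v^{-2/3}E_a,\qquad \NN=\tfrac32v^{-1/3}N=3\delta v^{-1/3}R-v^aD_a .
\]
On functions of~$y$ the field $D_a$ acts as $\p/\p y^a$.
The field $\NN$ commutes with $Z_a$ and~$R$, and
\[
\NN v=0,\qquad [D_1,D_2]=\delta v^{-4/3}R,\qquad [\NN,D_a]=v_a{}^bD_b .
\]
For $W\in\fg$ we introduce
\[
\kappa=\tfrac12NW,\quad \rho=RW,\quad \eta_a=v^{4/3}D_aW,\quad S_{ab}=\tfrac\delta2(Z_aZ_b+Z_bZ_a)W,\quad K_{ab}=Z_a\eta_b .
\]
Here $\kappa$ is constant, $S$ and $K$ are symmetric, and $W$ is regular if and only if $K=0$.
The definition of~$\kappa$ and the second equation in~\eqref{det} become
\begin{equation}\label{eta}
v^a\eta_a=3v(\delta\rho-\kappa),\qquad D_a\eta_b=S_{ab}+(2\kappa-\tfrac32\delta\rho)\epsilon_{ab}.
\end{equation}
Applying $Z_c$ to~\eqref{eta}, and using the definition of~$K$, we obtain
\begin{gather}
v^aK_{ac}=3\delta vZ_c\rho,\qquad D_aK_{bc}=Z_cS_{ab}-\tfrac32\delta\epsilon_{ab}Z_c\rho,\label{DK}\\
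Z_aK_{bc}=v^{4/3}D_c(\delta S_{ab}+\tfrac12\epsilon_{ab}\rho).\label{ZK}
\end{gather}
Elimination of $Z_c\rho$ from the skew part of~\eqref{DK} gives
\begin{equation}\label{codazzi}
D_1(K_{2c}/v)=D_2(K_{1c}/v).
\end{equation}
Since $\NN W=3\kappa v^{-1/3}$, we also have
\begin{equation}\label{NK}
\NN\eta_b=v_b{}^d\eta_d-\kappa v_b,\qquad \NN K_{bc}=v_b{}^dK_{dc},\qquad v^{ab}K_{ab}=0 .
\end{equation}
The third equality is the skew part of the second.
The field $\NN$ annihilates $Z_aW$, and hence $S_{ab}$, $\rho$ and their $Z$-derivatives.
So it annihilates $D_a\eta_b$ and $D_aK_{bc}$.
Commuting $\NN$ with $D_a$ and using~\eqref{NK}, we arrive at
\begin{gather}
v_{ab}{}^d\eta_d+v_a{}^dS_{db}+v_b{}^dS_{da}=\kappa v_{ab},\label{H}\\
D_a(v_b{}^dK_{dc})+v_a{}^dD_dK_{bc}=0.\label{HK}
\end{gather}
The tensor $v^{ab}v_a{}^d$ is skew in $b$ and~$d$. Contraction of~\eqref{H} with $v^{ab}$ therefore yields
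\begin{equation}\label{I}
I^d\eta_d=2\kappa I .
\end{equation}

\begin{lemma}\label{lem:rank1}
If $I\equiv0$, then $\fg=\fn$.
\end{lemma}

\begin{proof}
After a linear change of~$y$ we have $v_{ab}=\mu n_an_b$, where $\mu\ne0$, $(n_1,n_2)=(-1,\tau)$ and $(n^1,n^2)=(\tau,1)$.
Symmetry of the third derivatives of~$v$ gives $\tau_2=-\tau\tau_1$.
Put $\beta=n^av_a$.
Since $v_1v_{2b}-v_2v_{1b}=\mu\beta n_b$ and the equation is not of linear type, we may assume $\beta\ne0$.
Note that $\NN\tau=-\beta\tau_1$.

By~\eqref{NK}, $n^bK_{bc}=\chi n_c$ for some function~$\chi$, and $n^b\NN K_{bc}=0$.
Consequently $(\NN\tau)K_{1c}=\NN(\chi n_c)$.
Contraction with $n^c$ gives $\chi\NN\tau=0$.
If $\tau_1\ne0$, then $\chi=0$ and $K_{1c}=0$, and so $K=0$.

If $\tau_1\equiv0$, then $\tau$ is constant, and we can make it zero.
Then $v_2\ne0$ and $K_{22}=0$.
Equation~\eqref{HK} with $(a,b,c)=(1,2,1)$ gives $D_2K_{12}=0$, whereas \eqref{codazzi} gives $D_2(K_{12}/v)=0$.
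Thus $K_{12}=0$.
Equation~\eqref{HK} with $a=b=c=1$ and \eqref{codazzi} now give $D_2K_{11}=D_2(K_{11}/v)=0$, and thus $K_{11}=0$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $I\ne0$. A symmetry is determined by the value of $\Xi=(W,Z_aW,\eta_a,S_{ab},K_{ab})$ at one point, and $\dim\fg\le8$.
\end{lemma}

\begin{proof}
We write $\approx$ for equality modulo linear combinations of the components of~$\Xi$ whose coefficients are functions on~$\Sigma$ independent of~$W$.
By \eqref{I} and~\eqref{eta}, the quantities $\kappa$ and $\rho$, and the $Z$- and $D$-derivatives of $W$, $Z_aW$, $\eta_a$ and~$\rho$, are all $\approx0$.

Let $C_{abc}$ be either $Z_cS_{ab}$ or $D_cS_{ab}$.
By \eqref{DK} and~\eqref{ZK} it is totally symmetric up to~$\approx$.
Differentiation of~\eqref{H} gives $v_a{}^dC_{dbc}+v_b{}^dC_{dac}\approx0$.
The matrix $(v_a{}^b)$ has the nonzero eigenvalues $\pm\sqrt{-I}$.
In a complex eigenbasis we obtain $C_{11c}\approx C_{22c}\approx0$, and hence $C\approx0$.
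By \eqref{DK} and~\eqref{ZK} the derivatives of~$K$ are also $\approx0$.
So $Z_a\Xi\approx D_a\Xi\approx0$ and $R\Xi=[Z_1,Z_2]\Xi\approx0$.
Therefore $\Xi$ satisfies a homogeneous linear ordinary differential equation along every curve, which proves the first assertion.

Suppose that the five quantities $W$, $Z_aW$, $\eta_a$ vanish at a point. Then $\kappa=0$.
At this point \eqref{H} says that the traceless matrices $(S_a{}^b)$ and $(v_a{}^b)$ commute, so they are proportional.
In addition, $v^{ab}K_{ab}=0$.
Hence $\dim\fg\le5+1+2$.
\end{proof}

\begin{lemma}\label{lem:forms}
If there is a singular symmetry, then on an open subset the function~$v$ is equivalent to one of
\begin{equation}\label{singv}
\varphi(r)s\quad(\varphi'\ne0),\qquad r^2+s^2,\qquad |s+\tfrac12r^2|^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rank1} we may assume that $I\ne0$.
The tensors $K$ of the elements of~$\fg$ then form a nonzero finite-dimensional space.
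The algebra $\fh$ acts on it by the operators $\p_t$, $\p_q+t\p_u$ and~$\p_u$, which commute with $Z_a$ and~$D_a$.
By Lie's theorem there is a complex common eigenvector.
It is annihilated by the commutator~$\p_u$, so it has the form $K=\exp(\lambda_az^a)K^0(y)$.

Since $RK=0$, the function $\rho$ is a complex regular symmetry.
By Lemma~\ref{lem:n}, $Z_c\rho$ and $D_c\rho$ are polynomial in~$z$.
If $\lambda\ne0$, then \eqref{DK} and the skew part of~\eqref{ZK} force $v^aK^0_{ac}=\lambda^aK^0_{ac}=0$.
Then $\dd v$ has a constant direction where $K^0\ne0$, contrary to $I\ne0$.
Hence $\lambda=0$, and we may take $K=K(y)$ real.
By~\eqref{ZK}, $S$ and $\rho$ depend only on~$z$.
By~\eqref{DK}, the derivatives $D_aK_{bc}$ are then constant.
We have found a nonzero solution $K$ of~\eqref{codazzi} whose entries are \emph{affine functions of~$y$}.

Equation~\eqref{codazzi} is invariant under affine changes of~$y$.
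It reads $v^aK_{ac}=m_cv$ with the constants $m_c=D_2K_{1c}-D_1K_{2c}$.
We make $m_2=0$ by a linear change.
Then $K_{12}=Q_1$ and $K_{22}=Q_2$ for a polynomial~$Q$ of degree at most two.
With $L=K_{11}$ and $m=L_2-Q_{11}$ we have
\[
v_2Q_1=v_1Q_2,\qquad v_2L-v_1Q_1=mv .
\]
If $Q$ is constant, then $L\not\equiv0$ and $v=\varphi(r)L$.
As $I\ne0$, we have $L_2\ne0$ and can take $L$ as the new~$s$.
This is the first form in~\eqref{singv}.

Otherwise $v$ is a function of~$Q$, and
\[
\Delta\,\dd v=mv\,\dd Q,\qquad\text{where}\quad \Delta=LQ_2-Q_1^2 .
\]
Since $I\ne0$, the polynomial $Q$ is not a function of one linear form, so its generic level curves are irreducible conics.
The polynomial $\Delta$ has degree at most two and is constant on arcs of these conics.
Therefore $\Delta=c_1Q+c_0$ with constants $c_0$ and~$c_1$.
We may still rescale~$K$, add a constant to~$Q$ and make affine changes that preserve the direction of~$\p_s$.
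This leaves four possibilities.
\begin{itemize}\itemsep=0ex
\item $Q=\frac12(s^2\pm r^2)$. Then $\Delta=\mp2Q$, $L=\mp s$ and $m=\mp2$, so $v$ is proportional to~$Q$. For the lower sign it is equivalent to $rs$.
\item $Q=\frac12s^2+r$. Then $\Delta=-1$, $L=0$ and $m=0$, so $v$ is constant, which is excluded.
\item $Q=rs$. The identity $Lr-s^2=c_1rs+c_0$ is impossible.
\item $Q=s+\frac12r^2$. Then $c_1=-2$, and a shift of~$s$ makes $c_0=0$. Thus $L=-2s$ and $m=-3$, so $v$ is proportional to $|Q|^{3/2}$.\qedhere
\end{itemize}
\end{proof}

We now compute the algebras. Where a power of $x$ or~$p$ occurs, this variable is taken to be positive.
The first family in~\eqref{singv} is represented by the equations
\begin{equation}\label{gas}
u_{tt}=\delta h(x)u_x^{-4}u_{xx},\qquad h>0,
\end{equation}
for which $\dd r=\dd x/h$, $s=p^{-3}$, $\varphi=h^{-3/4}$ and $\varphi''=-3h(h^{1/4})_{xx}$.
These equations are exceptional in the point classification as well \cite[Lemma~1]{BCP}.
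They admit the algebra
\[
\mathfrak s=\langle1,\,t,\,q,\,u-2tq,\,t(u-tq)\rangle\cong\mathfrak{sl}(2,\RR)\ltimes\RR^2,
\]
whose last basis element is singular.
The third function in~\eqref{singv}, taken on the two sides of the parabola, is represented by
\begin{equation}\label{cae}
u_{tt}=\delta u_x^{-2}u_{xx}+2\sigma x,\qquad \sigma=\pm1 .
\end{equation}
Here $P=\sigma x^2-\delta/p$, $v=(\delta\sigma r^2-\delta s)^{3/2}$ and $I=\frac94\delta\sigma$.

\begin{proposition}\label{pro:sing}
{\rm(a)} For the equations~\eqref{gas} with $(h^{1/4})_{xx}\ne0$, equivalence of coframes is the relation $h(x)\sim\lambda h(\mu x+\mu_0)$, where $\lambda>0$ and $\mu\ne0$.
Up to this relation, $\fg=\mathfrak s$ unless $h=x^n$ or $h=\ee^x$.
In these two cases $\mathfrak s$ is extended by $(n+2)u-4xp$ and by $u-4p$, respectively.

{\rm(b)} For $v=rs$, that is, for~\eqref{gas} with $h=x^4$, we have $\fg\cong\mathfrak{sl}(3,\RR)$. The symmetries are
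\begin{equation}\label{sl3}
(u-tq,\ q,\ 1)\,C\,(1,\ t,\ xp-u)^{\mathsf T},\qquad C\in\mathfrak{sl}(3,\RR).
\end{equation}

{\rm(c)} For $v=r^2+s^2$ we have $\fg\cong\mathfrak{su}(2,1)$.

{\rm(d)} For~\eqref{cae} we have
$\fg=\fh+\langle p-\sigma t^2,\ u-tq+xp,\ pq+\sigma t(tq-2u-2xp)\rangle\cong\mathfrak{so}(2,1)\ltimes\RR^3$.
\end{proposition}

\begin{proof}
(a) Here $I=-\varphi'^2$ and $I_1\ne0$.
By~\eqref{I}, $\eta_2$ is a function of~$r$, so $K_{12}=K_{22}=0$.
Write $K_{11}=s\chi$.
Equation~\eqref{codazzi} gives $D_2\chi=0$, and \eqref{HK} with $a=b=c=1$ gives $D_1\chi=0$.
Thus $\chi=\chi(t,q)$.
By~\eqref{DK}, $3\delta Z_1\rho=\chi$ and $Z_2\rho=0$.
Together with the skew part of~\eqref{ZK}, this shows that the symmetry~$\rho$ has
\[
\eta_1=-s\chi_q,\qquad \eta_2=0,\qquad S_{11}=\chi_t/3,\qquad S_{12}=\chi_q/6 .
\]
The symmetric part of~\eqref{eta} for this symmetry gives $\chi_t=0$ and $-\chi_q/2=\chi_q/6$.
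So $\chi$ is constant, and $\fg=\fn+\langle t(u-tq)\rangle$.

An affine map relating two functions $\varphi(r)s$ preserves the level lines of~$I$.
It is therefore an affine change of~$r$ together with a scaling of~$s$, and it rescales~$\varphi$.
Since $\dd x=\varphi^{-4/3}\dd r$, this is the stated relation.
The same observation shows that $\fa=\langle s\p_s\rangle$ unless a nonzero affine vector field on the $x$-line multiplies $h$ by a constant.
In the latter case $h$ is a power or an exponential, and $\dim\fa=2$.

(b) Denote the row and the column in~\eqref{sl3} by $x\mathbf a$ and $p\mathbf b$.
Then $\mathbf a\mathbf b=1$ and $\mathbf a\,\dd\mathbf b=-\theta/(xp)$.
This identifies the jet space locally with the quadric $\mathbf a\mathbf b=1$, on which $\mathrm{SL}(3,\RR)$ acts preserving the contact form $\mathbf a\,\dd\mathbf b$.
The generators of this action are the functions~\eqref{sl3}.
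The strictly lower triangular matrices give~$\fh$.
The upper right corner gives $(u-tq)(xp-u)$, which satisfies~\eqref{detcoord} for $f=\delta x^4p^{-4}$, $g=0$.
These elements generate $\mathfrak{sl}(3,\RR)$, and Lemma~\ref{lem:finite} excludes further symmetries.

(c) A complex linear change maps $r^2+s^2$ to $rs$ and the base point to $(1,1)$.
The corresponding holomorphic regular transformation and Lemma~\ref{lem:finite} show that $\fg\otimes\mathbb C\cong\mathfrak{sl}(3,\mathbb C)$.
The algebra $\fh$ and the lifts of the dilation and the rotation of the $y$-plane span a five-dimensional solvable subalgebra of~$\fg$.
The rotation acts on~$\fh$ with two nonreal eigenvalues.
The compact real form has no such subalgebra, and in $\mathfrak{sl}(3,\RR)$ a five-dimensional solvable subalgebra preserves a real flag.
Hence $\fg\cong\mathfrak{su}(2,1)$.

(d) The listed functions satisfy~\eqref{detcoord}.
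The span $\langle1,t,p-\sigma t^2\rangle$ is an abelian ideal of the algebra they form with~$\fh$.
The other three basis elements span a copy of $\mathfrak{sl}(2,\RR)$ that acts irreducibly on this ideal.

It remains to show that $\dim\fg\le6$.
We have $\NN v_{22}=0$, $v_{22}\ne0$ and $\NN v_{12}\ne0$, so the matrices $(v_{ab})$ and $(\NN v_{ab})$ are linearly independent.
Let $W$, $Z_aW$, $\eta_a$ vanish at a point.
Then $\kappa=0$, and $\NN\eta_a=0$ at this point.
By~\eqref{H} and its $\NN$-derivative, $S$ is there proportional to both matrices, and so $S=0$.
By~\eqref{NK}, $K$ satisfies the two independent conditions $v^{ab}K_{ab}=(\NN v^{ab})K_{ab}=0$.
Lemma~\ref{lem:finite} now gives $\dim\fg\le5+1$.
\end{proof}

\section{Classification of regular extensions}\label{sec:reg}

By Lemma~\ref{lem:n} it remains to classify coframes according to the algebra~$\fa$.
Its elements preserve~$\alpha$ and the connection~$\nabla$ for which $\omega^1$ and $\omega^2$ are parallel.
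In particular, an element $Y$ is determined by $B_Y$ and its value at one point.
Hence $\dim\fa$ is bounded and is constant near a generic point.
The case numbers below refer to Table~\ref{tab} in Section~\ref{sec:result}.

\begin{lemma}\label{lem:isotropy}
Near a generic point, either $\fa$ acts locally freely, so that $\dim\fa\le2$, or the coframe is equivalent to that of
\begin{equation}\label{schr}
u_{tt}=\delta\,(u_x^{-3}u_{xx}+3u_x^{-1}-2x).
\end{equation}
For this equation
$\fg=\fn=\fh+\langle p+\delta t^2,\ tq-2xp,\ q^2+\delta(1-2xp)^2/p\rangle\cong\mathfrak{sl}(2,\RR)\ltimes\fh$.
\end{lemma}

\begin{proof}
Suppose that the isotropy is nontrivial at each point of an open set. We may assume $\alpha\ne0$.
Let $B\ne0$ be the linear part of an isotropy element.
It annihilates~$\alpha$, so its image is the line $\ker\alpha=\langle A\rangle$.
Invariance of the symmetric part of $\nabla\alpha$ then implies that $A$ lies in the kernel of this symmetric part. Thus
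\begin{equation}\label{EA}
E_aA_b=\tfrac12k\epsilon_{ab}+\mu A_aA_b
\end{equation}
with an $\fa$-invariant function~$\mu$.
For $k\equiv0$ this would imply~\eqref{lintype}, so $k\ne0$.
Invariance of $\dd\alpha$ gives $\tr B=0$.
The isotropy is therefore one-dimensional, and $\dim\fa\le3$.

Every invariant one-form vanishes on the image of~$B$, so it equals $\lambda\alpha$ with an invariant function~$\lambda$.
The form $\dd\lambda$ is invariant too, whence $\dd\lambda\wedge\alpha=0$ and $\dd(\lambda\alpha)=\lambda\,\dd\alpha$.
So closed invariant one-forms are zero.
This applies to $\dd\mu$, and also to $\dd k/k$ because $Yk=-(\tr B_Y)k$.
Hence $\mu$ and $k$ are constant.
The identity $[E_1,E_2]A_b=-A^aE_aA_b$ becomes $\frac32\mu k=-\frac12k$, that is, $\mu=-\frac13$.

As $\det(E_aA_b)=k^2/4\ne0$, the functions $A_1$ and $A_2$ are coordinates, and \eqref{EA} determines the frame in these coordinates.
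A constant matrix makes $k=1$ and gives $(A_1,A_2)$ the value $(1,0)$ at the base point.
So there is at most one equivalence class of such coframes.

For equation~\eqref{schr} one finds $k=3\delta$, so $\fg=\fn$.
The three listed functions satisfy~\eqref{detcoord}, and their matrices $B_Y$ span $\mathfrak{sl}(2,\RR)$.
\end{proof}

If $\dim\fa=1$, we choose coordinates $(r,s)$ with $\fa=\langle\p_s\rangle$.
Then $\omega=\ee^{sB}(\mathbf a(r)\dd s+\mathbf b(r)\dd r)$ with a constant matrix~$B$ and column vectors $\mathbf a$, $\mathbf b$.
This is Case~1.
The coordinates are unique up to $\tilde r=\psi_1(r)$, $\tilde s=\lambda s+\psi_2(r)$.

\begin{lemma}\label{lem:two}
The coframes with $\dim\fa=2$ and $\fg=\fn$ are, up to equivalence, exactly those of Cases~2--9, with the restrictions and identifications listed in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
The algebra $\fa$ is simply transitive.
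Let $\mathfrak b=\{B_Y\mid Y\in\fa\}$.
We have $\mathfrak b\ne0$, since otherwise the $A_a$ are constant and \eqref{lintype} holds.
There are three mutually inequivalent situations.

\medskip\noindent{\it 1. $\dim\mathfrak b=1$.}
A field spanning the kernel of $Y\mapsto B_Y$ preserves the area form, so it equals $\p_x$ in suitable coordinates $(x,p)$.
Then $\omega=w(p)\dd x+\hat w(p)\dd p$ with $\det(w,\hat w)=\delta$.
The column $w$ determines $\hat w$ up to a multiple of~$w$, and this freedom corresponds to $x\mapsto x+\psi(p)$.
Making $w^1>0$ and $\hat w^1=0$, we get $f=\delta(w^1)^{-2}$ and $g=w^2/w^1$.

An equivalence of two such coframes has the form $\tilde x=\lambda x+\psi(p)$, $\tilde p=\mu p+\mu_0$.
It implies $\tilde w(\mu p+\mu_0)=G_0w(p)$ for a constant matrix~$G_0$.
Conversely, any such relation comes from an equivalence, with $\lambda=\mu/\det G_0$ and $G=\lambda G_0$.

We have $(A^1,A^2)^{\mathsf T}=-\delta w'$ and $k=-\det(w,w'')$.
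So \eqref{lintype} holds precisely when $w^1$ and $w^2$ are linearly dependent or $w''=0$.
Our coframes are thus classified by the second-order linear equation with the fundamental system $w^1,w^2$, up to affine changes of~$p$, the equation $w''=0$ being excluded.
A second element of~$\fa$ exists if and only if this linear equation is invariant under an affine vector field $\DDD\ne0$.
By Lemma~\ref{lem:isotropy} this field is unique up to a factor.
The choices $\DDD=\p_p$ and $\DDD=p\p_p$ give Cases~2 and~3.

To find the second element, write $\DDD w=B_0w$ and $Y=\DDD+(\lambda x+\psi(p))\p_x$.
Then $B_Y=B_0+\lambda\,\mathrm{Id}$.
The trace of this matrix equals the divergence of~$Y$, which gives $\lambda=-\lambda_1$ in the notation of the table.
The $\dd p$-component of $L_Y\omega^1$ gives $\psi'=\beta f$, where $\beta$ is the upper right entry of~$B_0$.

\medskip\noindent{\it 2. $\dim\mathfrak b=2$ and $\mathfrak b$ contains a nonzero nilpotent matrix.}
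Being solvable, $\mathfrak b$ preserves the kernel of that matrix.
We can thus make $\mathfrak b$ lower triangular and choose $Y_0\in\fa$ with $L_{Y_0}\omega^1=0$ and $L_{Y_0}\omega^2=\omega^1$.
If $\omega^1(Y_0)\equiv0$, then $\dd\omega^1=0$, so $A_2=0$, and invariance of~$\alpha$ gives $E_2A_1=0$.
This implies~\eqref{lintype}.
So we may assume $\omega^1(Y_0)>0$.
The form $\omega^1/\omega^1(Y_0)$ is closed.
Hence the coframe has the form~\eqref{coframe} with $Y_0=\p_x$, $f=f(p)$ and $g=x+g_0(p)$.

A second element of~$\fa$ preserves $\ker\dd x$, normalizes $\langle\p_x\rangle$ and has constant divergence.
Modulo~$Y_0$ it is $Y_1=\gamma x\p_x+\DDD$ with $\DDD=(\mu p+\mu_0)\p_p\ne0$.
Since $\omega^2=\delta\ell^{-1}\dd p+g\omega^1$, the diagonal entries of $B_{Y_1}$ are $\beta_1=\gamma+\DDD\ln\ell$ and $\beta_2=\mu-\DDD\ln\ell$.
The remaining condition is that $Y_1g-(\beta_2-\beta_1)g$ be constant. It follows that
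\[
\DDD f=(2\gamma-\mu)f,\qquad \DDD g_0-\gamma g_0=\mathrm{const}.
\]
The values $\mu=\gamma=0$ would give $\dim\mathfrak b=1$.
In the other cases we can make either $\DDD=p\p_p$, or $\DDD=\p_p$ and $\gamma=1$.
Up to a removable constant summand in~$g$, we obtain $f=c_1f_*$ and $g=c_2g_*+c_3x$, where $c_1c_3\ne0$ and
\[
(f_*,g_*)=(p^{2\gamma-1},p^\gamma)\ \text{with}\ \gamma\ne0,\qquad (p^{-1},\ln p)\qquad\text{or}\qquad(\ee^{2p},\ee^p).
\]
Equivalences preserve $\langle Y_0\rangle$, $\ker\omega^1$ and $\langle\DDD\rangle$, so they reduce to shifts and scalings.
They preserve the pair $(f_*,g_*)$.
In the first two families, with $\gamma=0$ in the second, they act by
\[
(c_1,c_2,c_3)\mapsto\tau\,(\lambda^2\varkappa^{1-2\gamma}c_1,\ \lambda\varkappa^{1-\gamma}c_2,\ \varkappa c_3),\qquad \tau,\varkappa>0,\quad\lambda\ne0 .
\]
In the third family they act by the same formula with $\varkappa=1$.
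The invariants are the signs of $c_1$ and~$c_3$ and the number $c_2^2/(c_1c_3)$.
This gives Cases~4--6.
If $f$ is not constant, then $A_1/A_2$ depends on~$x$.
If $f$ is constant, then $k$ is a nonzero multiple of~$g_{pp}$.
So only $(\gamma,\nu)=(\frac12,0)$ in Case~4 is of linear type.

\medskip\noindent{\it 3. $\dim\mathfrak b=2$ and $\mathfrak b$ contains no nonzero nilpotent matrix.}
Then $\mathfrak b$ is abelian and contains a nonzero traceless semisimple matrix, so it is the centralizer of this matrix.
The form $\alpha$ is invariant under a transitive abelian algebra and hence is closed.
In the coordinates~\eqref{v}, $\fa$ consists of the affine fields $Y$ for which $Y\ln v$ is constant, and $B_Y=\p Y/\p y-\frac23(Y\ln v)\,\mathrm{Id}$.

If $\mathfrak b$ is diagonal, then $\fa$ is spanned by one affine field on the $r$-line and one on the $s$-line.
Discarding the coframes of linear type, we get $v=r^ms^n$ with $mn\ne0$, or $v=r^m\ee^s$ with $m\ne0$.
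If $\mathfrak b\cong\mathbb C$, then some element of~$\fa$ has a unique zero, which is a zero of all of~$\fa$.
So $\fa$ consists of dilations and rotations, and $v=|(r+is)^m|$ with $m\in\mathbb C\setminus\{0\}$.
The condition $\dim\mathfrak b=2$ means that $m+n\ne\frac32$ in the first family and $\mathop{\rm Re}m\ne\frac32$ in the third.
An equivalence is affine and preserves~$\fa$.
It can therefore only interchange $m$ and~$n$ in the first family or conjugate~$m$ in the third.
This gives Cases~7--9.

\medskip
Finally, we remove the coframes with more symmetries.
The two-dimensional subalgebras of $\mathfrak{sl}(2,\RR)$ are conjugate, and the two open orbits of each in the $(A_1,A_2)$-plane are interchanged by $-\mathrm{Id}$.
So \eqref{schr} occurs only once, as Case~4 with $(\gamma,\nu,\sigma)=(-1,3,-\delta)$.
By Section~\ref{sec:sing}, the singular coframes with $\dim\fa=2$ are that of~\eqref{cae} and those with $v=r^ms$, $v=r\ee^s$ or $v=r^2+s^2$.
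Equation~\eqref{cae} is Case~4 with $(\gamma,\nu)=(-\frac12,0)$.
The others fall into situation~3, except for $v=r^{1/2}s$.
This last coframe is Case~3 with $w=(p^2,p^{-1})^{\mathsf T}$, because the latter equation admits $t(u-tq)$.
\end{proof}

\section{Set of admissible contact transformations}\label{sec:adm}

So far the non-linearizable equations have been classified up to regular transformations.
We now show that general contact transformations identify no further equations.

\begin{theorem}\label{thm:adm}
Let $\Phi$ be a contact transformation of $\LL_\omega$ into $\LL_{\tilde\omega}$ near generic points, where the equations are not of linear type.
If $\fg=\fn$, then $\Phi$ is regular.
In general, $\Phi$ is the composition of a contact symmetry of~$\LL_\omega$ and a regular transformation.
In particular, two such equations are contact equivalent if and only if $\tilde\delta=\delta$ and their coframes are equivalent in the sense of~\eqref{equiv}.
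\end{theorem}

\begin{proof}
The algebra $\fh'=\Phi_*^{-1}\fh$ is a Heisenberg subalgebra of~$\fg$.

Let $\fg=\fn$. By Lemma~\ref{lem:regular} we have to prove that $\fh'=\fh$.
The image of~$\fh'$ in~$\fa$ is nilpotent, so it is abelian by Lemma~\ref{lem:isotropy}.
Hence the center $[\fh',\fh']$ lies in~$\fh$.
Suppose that it is not spanned by the function~$1$.
After a regular transformation it is spanned by~$t$.
By Lemma~\ref{lem:n}, each element of~$\fn$ is a sum of a multiple of~$u$, a polynomial in~$z$ of degree at most two and a function on~$\Sigma$.
So the symmetry $z\mapsto-z$ induces an involutive automorphism of~$\fn$ with odd part $\langle t,q\rangle$.
The centralizer of~$t$ is the direct sum of its even part and the central line~$\langle t\rangle$.
Its derived algebra is therefore even and does not contain~$t$.
This is a contradiction, since $\fh'$ lies in this centralizer.

Thus $\Phi_*R=\lambda R$ and $\Phi^*\theta=\lambda\theta$ for a constant~$\lambda$.
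Since $\langle N\rangle$ is invariant and $\theta(N)=-2\delta$, we get $\Phi_*N=\lambda\tilde N$ and $\Phi_*A=\lambda\tilde A$.
The field $JTA=-\delta A^aM_a{}^bE_b$ is then preserved up to a factor as well.
The functions in~$\fh$ are annihilated by $R$ and by the~$\tilde E_a$.
Consequently every $W\in\fh'$ satisfies
\[
RW=0,\qquad A^aE_aW=0,\qquad A^aM_a{}^bE_bW=0 .
\]
Suppose that such a~$W$ has a nonzero projection $Y\in\fa$.
As $NW=0$, Lemma~\ref{lem:NW} gives $k\equiv0$.
The second equality shows that $(E_aW)$ is proportional to $(v_a)$, and so $Yv=0$.
The first then shows that the affine field~$Y$ has zero divergence in the coordinates~$y$.
So $v$ is a function of the Hamiltonian $Q$ of~$Y$, which is a polynomial of degree at most two.
The third equality gives $v_{ab}v^av^b=0$, which means that the level curves of~$v$ are straight.
Hence $Q$, and with it~$v$, depends on one linear form.
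This is excluded, and so $\fh'=\fh$.

Now let $\fg\ne\fn$.
The first part, applied to~$\Phi^{-1}$, shows that the second equation has singular symmetries too.
In cases (a)--(d) of Proposition~\ref{pro:sing} the derived algebra of~$\fg$ is $\mathfrak s$, $\mathfrak{sl}(3,\RR)$, $\mathfrak{su}(2,1)$ and $\mathfrak{so}(2,1)\ltimes\RR^3$, respectively.
Hence both equations belong to the same case.
By~\eqref{T}, $T^2=\delta\det(M_{ab})\,\mathrm{Id}$, so the sign of~$I$ is invariant, and in case~(d) so is~$\sigma$.
In cases (b)--(d) the two coframes thus have the same normal form, on which $\fa$ is transitive.
There is then a regular transformation~$\Psi$ with the same source and target points as~$\Phi$, and $\Psi^{-1}\circ\Phi$ is a symmetry.

In case~(a) we have $\fh'\subset[\fg,\fg]=\mathfrak s$.
The image of~$\fh'$ in $\mathfrak{sl}(2,\RR)$ is at most one-dimensional.
So the center of~$\fh'$ is spanned by a function $c_1t+c_0$, and $\fh'$ is the centralizer of this function in~$\mathfrak s$.
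The function does not vanish at the base point, because $\Phi_*^{-1}R$ is transversal to~$\mathcal C$.
Equation~\eqref{gas} has the symmetry
\[
\tilde t=\frac{b_1t+b_0}{c_1t+c_0},\qquad \tilde x=x,\qquad \tilde u=\frac u{c_1t+c_0},\qquad b_1c_0-b_0c_1=1,
\]
which maps $\fh'$ to~$\fh$. Lemma~\ref{lem:regular} completes the proof.
\end{proof}

\section{Result of group classification}\label{sec:result}

In Table~\ref{tab} an equation is specified by $(f,g)$, by the function~$v$ through~\eqref{flux}, or by its coframe.
For Cases~1--9 the table gives a basis of~$\fa$, from which the symmetries are recovered by~\eqref{lift}.
For Cases~10--15 it gives characteristics.

\begin{table}[tb]\footnotesize\renewcommand{\arraystretch}{1.4}\centering
\caption{Contact symmetry extensions of $\fh$. Here $p=u_x$, $q=u_t$, $\delta,\sigma=\pm1$ and $\nu\ge0$.\label{tab}}
\vspace{1ex}
\begin{tabular}{|r|l|l|}
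\hline
N & Equation & Extension\\
\hline\multicolumn{3}{|c|}{$\dim\fg=4$}\\\hline
1 & $\omega=\ee^{sB}(\mathbf a(r)\dd s+\mathbf b(r)\dd r)$ & $\p_s$\\
\hline\multicolumn{3}{|c|}{$\dim\fg=5$}\\\hline
2 & $f=\delta(w^1)^{-2}$,\ \ $g=w^2/w^1$,\ \ $w''=\lambda_1w'+\lambda_0w$ & $\p_x$,\ \ $\p_p+(\beta\int\! f\,\dd p-\lambda_1x)\p_x$\\
3 & $f=\delta(w^1)^{-2}$,\ \ $g=w^2/w^1$,\ \ $p^2w''=\lambda_1pw'+\lambda_0w$ & $\p_x$,\ \ $p\p_p+(\beta\int\! f\,\dd p-\lambda_1x)\p_x$\\
4 & $f=\delta p^{2\gamma-1}$,\ \ $g=\nu p^\gamma+2\sigma x$ & $\p_x$,\ \ $\gamma x\p_x+p\p_p$\\
5 & $f=\delta p^{-1}$,\ \ $g=\nu\ln p+2\sigma x$ & $\p_x$,\ \ $p\p_p$\\
6 & $f=\delta\ee^{2p}$,\ \ $g=\nu\ee^p+2\sigma x$ & $\p_x$,\ \ $x\p_x+\p_p$\\
7 & $v=r^ms^n$ & $r\p_r$,\ \ $s\p_s$\\
8 & $v=r^m\ee^s$ & $r\p_r$,\ \ $\p_s$\\
9 & $v=|(r+is)^m|$,\ \ $m\in\mathbb C$ & $r\p_r+s\p_s$,\ \ $r\p_s-s\p_r$\\
10 & $f=\delta h(x)p^{-4}$,\ \ $g=0$ & $u-2tq$,\ \ $t(u-tq)$\\
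\hline\multicolumn{3}{|c|}{$\dim\fg=6$}\\\hline
11 & $f=\delta x^np^{-4}$,\ \ $g=0$ & $u-2tq$,\ \ $t(u-tq)$,\ \ $(n+2)u-4xp$\\
12 & $f=\delta\ee^xp^{-4}$,\ \ $g=0$ & $u-2tq$,\ \ $t(u-tq)$,\ \ $u-4p$\\
13 & $f=\delta p^{-2}$,\ \ $g=2\sigma x$ & $p-\sigma t^2$,\ \ $u-tq+xp$,\ \ $pq+\sigma t(tq-2u-2xp)$\\
14 & $f=\delta p^{-3}$,\ \ $g=\delta(3p^{-1}-2x)$ & $p+\delta t^2$,\ \ $tq-2xp$,\ \ $q^2+\delta(1-2xp)^2/p$\\
\hline\multicolumn{3}{|c|}{$\dim\fg=8$}\\\hline
15 & $f=\delta x^4p^{-4}$,\ \ $g=0$ & $\fg\cong\mathfrak{sl}(3,\RR)$, given by \eqref{sl3}\\
16 & $v=r^2+s^2$ & $\fg\cong\mathfrak{su}(2,1)$\\
\hline\multicolumn{3}{|c|}{$\dim\fg=\infty$}\\\hline
17 & $u_{xx}-\delta u_{tt}=V(x)u$ & see Proposition~\ref{pro:lin}\\
\hline
\end{tabular}
\\[1ex]
In Cases 2 and 3, $(w^1,w^2)$ is any fundamental system with $w^1>0$,\\
and $\beta$ is the coefficient of $w^2$ in $(w^1)'$ and in $p(w^1)'$, respectively.
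\end{table}

\begin{theorem}\label{thm:main}
Near a generic point, an equation~\eqref{class} either has the contact symmetry algebra~$\fh$ or is contact equivalent to an equation from exactly one case of Table~\ref{tab}.
The table gives the full contact symmetry algebras.
The restrictions on the parameters and all contact equivalences within the cases, denoted by~$\sim$, are as follows.
\begin{itemize}\itemsep=0ex
\item Case 1: $\det(\mathbf a,\mathbf b)\ne0$, and coframes belonging to later cases are omitted. The equivalences are given by $\tilde r=\psi_1(r)$, $\tilde s=\lambda s+\psi_2(r)$, $\tilde\omega=G\omega$.
\item Case 2: $(\lambda_1,\lambda_0)\ne(0,0)$, and $(\lambda_1,\lambda_0)\sim(\mu\lambda_1,\mu^2\lambda_0)$ for $\mu\ne0$.
\item Case 3: $(\lambda_1,\lambda_0)\ne(0,0),(0,2)$.
\item Case 4: $\gamma\ne0$, $(\gamma,\nu)\ne(\pm\frac12,0)$ and $(\gamma,\nu,\sigma)\ne(-1,3,-\delta)$.
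\item Case 7: $m,n\ne0,1$ and $m+n\ne\frac32$, with $(m,n)\sim(n,m)$.
\item Case 8: $m\ne0,1$.
\item Case 9: $m\ne0,2$ and $\mathop{\rm Re}m\ne\frac32$, with $m\sim\bar m$.
\item Case 10: $h>0$ and $h(x)\sim\lambda h(\mu x+\mu_0)$ for $\lambda>0$, $\mu\ne0$. Functions equivalent to $x^n$, $n\in\RR$, or to $\ee^x$ are omitted.
\item Case 11: $n\ne0,4$.
\item Case 17: the equivalences are those of Proposition~\ref{pro:lin}.
\end{itemize}
\end{theorem}

\begin{proof}
Equations of linear type give Case~17 by Proposition~\ref{pro:lin}.
Their algebras are infinite-dimensional, since \eqref{lin} has a solution $\ee^{\lambda t}\psi(x)$ for each~$\lambda$.
Among the remaining equations, those with singular symmetries give Cases 10--13, 15 and~16, by Lemmas~\ref{lem:NW} and~\ref{lem:forms} and Proposition~\ref{pro:sing}.
For all the others, $\fg/\fh\cong\fa$ by Lemma~\ref{lem:n}, and Section~\ref{sec:reg} gives Cases~1--9 and~14.
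By Theorem~\ref{thm:adm}, contact equivalence in Cases~1--16 coincides with equivalence of coframes, which was determined in Sections~\ref{sec:sing} and~\ref{sec:reg}.
\end{proof}

\begin{corollary}\label{cor:dim}
Near a generic point, the following properties of an equation~\eqref{class} are equivalent: $\dim\fg=\infty$; the equation is contact equivalent to a linear one; condition~\eqref{lintype} holds.
Otherwise $\dim\fg\in\{3,4,5,6,8\}$, and each value occurs for both signs of~$f$.
If $f$, $g$ and the symmetries are analytic, these assertions hold at every point.
\end{corollary}

\begin{proof}
A linear hyperbolic or elliptic equation has an infinite-dimensional space of local solutions.
The generic statement therefore follows from Theorem~\ref{thm:main}, once the dimensions 3 and 4 are shown to occur.
Dimension~3 occurs for any $v$ that is not rescaled by a nonzero affine vector field.
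Dimension~4 occurs for the coframe from part~1 of the proof of Lemma~\ref{lem:two} with $w''=pw$.

In the analytic case, \eqref{lintype} implies that a nontrivial constant linear combination of $A_1$ and~$A_2$ vanishes.
So the equation is linearizable near every point.
If \eqref{lintype} fails, the algebra at any point embeds by restriction into the algebra at a nearby generic point.
It remains to recall that $\mathfrak{sl}(3,\mathbb C)$ has no seven-dimensional subalgebra.
\end{proof}

The next corollary identifies the cases that no point classification of~\eqref{class} can detect in full.

\begin{corollary}
A non-linearizable equation~\eqref{class} is contact equivalent, near a generic point, to a member of the class whose contact symmetry algebra consists of point symmetries if and only if it is not in one of the following cases: Cases~1--3 where some $B_Y$ has nonreal eigenvalues, Case~9 and Cases~13--16.
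\end{corollary}

\begin{proof}
For the coframe~\eqref{coframe}, point symmetries are those preserving $\langle Z_2,E_2\rangle=\langle\p_q,\p_p\rangle$.
A regular symmetry does so if and only if $B_Y$ is lower triangular.
By Theorem~\ref{thm:adm}, passing to a contact equivalent equation amounts to a simultaneous conjugation of the matrices~$B_Y$.
This settles Case~16 and all cases with $\fg=\fn$.
In Cases~10--12 all symmetries are point symmetries.
In Case~13 the matrices $B_Y$ have one common invariant line.
In Case~15 they have two, which are interchanged by $r\leftrightarrow s$.
So in these two cases the tabulated equation is the only candidate up to point transformations, and it has symmetries that are not point symmetries.
\end{proof}

A simple example from Case~2 is $u_{tt}=u_{xx}/\cos^2u_x+\tan u_x$, which admits the characteristic $\frac12(t^2+u_t^2)+x-\ln\cos u_x$.

\begin{remark}
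The parameter $\nu$ in Cases~4--6 is a contact invariant, so it cannot be scaled by point transformations either.
In Cases~12, 15 and~17 of Table~1 in the arXiv text of~\cite{BCP} this coefficient is given fixed values, and it should be restored there as a parameter.
This matters here because equation~\eqref{schr} has $\nu=3$.
We also note that the symmetries of~\eqref{schr} commute with~$\p_u$.
They induce a five-dimensional algebra on the associated first-order system, which is one dimension more than the bound stated in the abstract of~\cite{Kha}.
\end{remark}

\section{Conclusion}

The coframe explains how the point and the contact classifications of the class~\eqref{class} are related.
Point equivalence transformations act on it through triangular matrices, while contact transformations realize all of $\mathrm{GL}(2,\RR)$.
The larger group identifies point-inequivalent equations and adds the extensions of rotational type and the Schr\"odinger case.
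Apart from the linearizable equations, the only symmetries not accounted for by this action are those of the functions~\eqref{singv}.

The classification has two limits.
In Case~1 with nonreal eigenvalues, the normal form is an explicit coframe, and writing it as a pair $(f,g)$ requires the integration of a first-order ordinary differential equation.
Generalized symmetries of higher order have not been considered, and we make no claim about them.

\end{document}
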